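# Stability of the closed shell of C₆₀⁶⁻: A fit-free bound on the effective Coulomb interactions in A₆C₆₀

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Coulomb parameters for the optical spectra of A₆C₆₀ have been fitted to about half the values $U=4t$, $V=2t$ of neutral C₆₀. We prove that, within the same Hartree-Fock (HF) theory, a reduction of nearly this size is necessary whatever the spectrum. For $U\ge 2V$ and $1.14t\le V\le 5t$, the self-consistent closed shell of C₆₀⁶⁻ is not even a local minimum of the energy. It is unstable to a spin-singlet state with currents around the pentagons. For any $U\ge V$, the same holds from $V=1.45t$. The fitted value $V=t$ lies just below the first bound. The neutral molecule has no instability of this symmetry at $U=4t$, $V=2t$. We also bound the lowest optical transition of the anion. The effects of self-consistency are controlled analytically.

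## 1. Introduction

The alkali metal fullerides A₆C₆₀ are insulators with absorption features near 1.2 eV and 2.8 eV.$^{1,2)}$ The first strong band of undoped C₆₀ lies near 3.6 eV. Harigaya and Abe$^{3)}$ described the neutral molecule by a tight binding model with the Ohno potential, using the HF approximation and single-excitation configuration interaction (single CI). They found $U=4t$, $V=2t$ and $t=1.8$ eV. For C₆₀⁶⁻, Harigaya$^{4)}$ obtained $U=2t$, $V=t$ and $t=2.0$ eV, and concluded that doping reduces the effective interactions. He then extended the fit to A₆C₇₀ and related the reduction to the measured dielectric constants.$^{5)}$ These conclusions rest on comparisons of broadened spectra, and they provide no bound on the parameters.

Single CI is built on a reference determinant, whose stability can be tested.$^{6,7)}$ The closest earlier study is that of Bechstedt, Fiedler and Sham.$^{8)}$ They found that a strong intersite interaction can push a $T_{2g}$ exciton of neutral C₆₀ below the closed shell. Spin symmetry breaking in neutral fullerenes has been studied ab initio,$^{9,10)}$ and currents driven by intersite exchange are known in the mean field theory of the honeycomb lattice.$^{11)}$ We know of no corresponding result for C₆₀⁶⁻.

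In this paper, we replace the fitted reduction by an inequality that uses no experimental data. The six added electrons gain exchange energy by mixing the $t_{1u}$ and $t_{1g}$ orbitals with an imaginary coefficient. We calculate this gain and bound the error due to the unknown self-consistent orbitals.

The model is defined in §2. The bounds are proved and discussed in §3, and §4 summarizes them.

## 2. Model

We take the hamiltonian of ref. 4 without bond disorder, on the regular truncated icosahedron:

$$
H=-t\sum_{\langle i,j\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})
+U\sum_i(\hat n_{i\uparrow}-\tfrac12)(\hat n_{i\downarrow}-\tfrac12)
+\sum_{i<j}W_{ij}(\hat n_i-1)(\hat n_j-1),\tag{1}
$$

$$
W=\frac{V}{\sqrt{b^2+\rho^2}},\qquad b=V/U.\tag{2}
$$

Here $\rho$ is the distance in units of the bond length. Each pair is counted once, as in the CI matrix elements of ref. 3. We assume $0<V\le5t$ and $U\ge V$, which covers the interacting range searched in ref. 4.

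A spin-restricted determinant is described by the projector $P$ on its occupied orbitals. All our projectors commute with the rotation group $I$, which acts simply transitively on the sixty sites. An invariant matrix $X$ is therefore fixed by one row, $X_j=X_{0j}$. We write

$$
\langle X,Y\rangle=\sum_jX_j^*Y_j=\tfrac1{60}{\rm Tr}\,X^\dagger Y,\qquad \|X\|^2=\langle X,X\rangle .
$$

The adjacency matrix is $A$, and $W_{\rm nn}$ is the nearest neighbor interaction.

The site charges are uniform, so the Hartree and onsite energies are constants. Apart from them, the energy per site is $e(P)=-2t\langle A,P\rangle-\sum_{j\ne0}W_j|P_j|^2$. Two projectors of equal rank thus satisfy

$$
e(P')-e(P)=2\langle F(P),P'-P\rangle-\sum_{j\neq0}W_j|P'_j-P_j|^2,\tag{3}
$$

where $F(P)_j=-tA_j-W_jP_j$ is the Fock matrix. Its diagonal is irrelevant because $P'_0=P_0$.

Let $Q$ be the free electron (Hückel) ground state. Let $\mathcal C$ be the set of real projectors which commute with the full group $I_h$ and have as many occupied levels of each symmetry species as $Q$. A lowest member of $\mathcal C$ solves the HF equations, since its Fock matrix is real and invariant. This is the closed shell on which the single CI is built.

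## 3. Results and Discussion

We begin with the free electron orbitals, whose group-theoretical form is known.$^{8,12)}$ Label the sites by $g\in I$. Let $Z$ be the rotation by $\varphi=2\pi/5$ of the pentagon containing site 0. Let $S$ be the half turn about the midpoint of the third bond of that site.

In an irreducible representation $D$ of dimension $d$, the matrix $A$ acts as $D(Z)+D(Z^{-1})+D(S)$. A real unit eigenvector $x$ gives a $d$-fold level with projector $(d/60)f_x(g)$, where $f_x(g)=x^TD(g)x$. In a real basis with angular momentum $L$ about the fivefold axis, $D(Z)+D(Z^{-1})=2\cos L\varphi$, and $D(S)$ splits into the blocks of Table I.

**Table I.** Hückel levels other than $a_g$, whose eigenvalue is 3. Here $\alpha=1/\sqrt5$ and $\beta=2/\sqrt5$, and semicolons separate matrix rows. The levels with eigenvalue above $-0.2$ are filled in C₆₀⁶⁻.

| Species | $L$ | Block of $D(S)$ | Eigenvalues of $A$ |
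|---|---|---|---|
| $T_{1u}$ | 0, 1 | $(\alpha,\beta;\ \beta,-\alpha)$ | 2.7566, −0.1386 |
| $T_{1g}$ | 1 | $-1$ | −0.3820 |
| $T_{2u}$ | 0, 2 | $(-\alpha,\beta;\ \beta,\alpha)$ | 1.8202, −1.4383 |
| $T_{2g}$ | 2 | $-1$ | −2.6180 |
| $G_u$ | 1, 2 | $(\beta,\alpha;\ \alpha,-\beta)$ | 1.5616, −2.5616 |
| $G_g$ | 1, 2 | $(0,-1;\ -1,0)$ | 1, −2 |
| $H_g$ | 0, 1, 2 | $\frac15(-1,2\sqrt3,2\sqrt3;\ 2\sqrt3,3,-2;\ 2\sqrt3,-2,3)$ | 2.3028, 1, −1.3028 |
| $H_u$ | 1, 2 | $(-\alpha,-\beta;\ -\beta,\alpha)$ | 0.6180, −1.6180 |

Let $s$ be the block to which $x$ belongs and $s'$ the block of opposite parity. Then

$$
f_x(Z^k)=\sum_Lx_L^2\cos kL\varphi,
$$

$$
f_x(Z^kSZ^l)=\sum_{L,L'}x_Lx_{L'}\left[s_{LL'}\cos kL\varphi\cos lL'\varphi-s'_{LL'}\sin kL\varphi\sin lL'\varphi\right].\tag{4}
$$

These elements give thirty sites. At their antipodes, $f_x$ is multiplied by the parity of the level. Finally, $60Q_j=\sum_{\rm occ}d\,f_x(j)$.

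The three $T_1$ eigenvectors form an orthonormal frame $\mathbf p,\mathbf m,\mathbf n$ in ordinary space. They belong, respectively, to the deep $t_{1u}$ level, the $t_{1u}$ level filled by doping, and the empty $t_{1g}$ level. The last two levels are separated by

$$
\Delta=0.24340\,t .
$$

Put $\mathbf m_j=g_j\mathbf m$, and likewise for $\mathbf p$ and $\mathbf n$. The upper $t_{1u}$ orbitals are the Cartesian components of $\mathbf m_j/\sqrt{20}$, and $f_m(j)=\mathbf m\cdot\mathbf m_j$. We define

$$
y_j=f_m-f_n,\qquad z_j=\mathbf n\cdot\mathbf m_j-\mathbf m\cdot\mathbf n_j,\qquad
\kappa_j=\frac{z_j^2}{40}-Q_jy_j .\tag{5}
$$

The quaternion form of a rotation matrix gives

$$
z_j^2=(1+f_p)^2-(f_m+f_n)^2,\qquad
(\mathbf n\cdot\mathbf m_j+\mathbf m\cdot\mathbf n_j)^2=(1-f_p)^2-y_j^2.\tag{6}
$$

Table II lists the values obtained from eqs. (4)–(6). All later numerical constants follow from the two tables by finite sums. Useful checks are $\sum_jQ_j=1$, $\sum_jQ_j^2=33/60$ and $\sum_j\kappa_j=0$.

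**Table II.** Site data for C₆₀⁶⁻. The label $(k,l)$ means $Z^kSZ^l$, and each row represents $\nu$ sites. Bars refer to their antipodes, where $\bar\rho^2=24.562-\rho^2$ and $f_p$, $f_m$ change sign.

| $g$ | $\nu$ | $\rho^2$ | $f_p$ | $f_m$ | $f_n$ | $Q$ | $\bar Q$ | $\nu\kappa$ | $\nu\bar\kappa$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 1 | 0 | 1 | 1 | 1 | .5500 | −.0500 | 0 | −.1000 |
| $Z$ | 2 | 1 | .9262 | .3829 | .3090 | .2571 | −.0127 | .1236 | −.0175 |
| $Z^2$ | 2 | 2.618 | .8067 | −.6157 | −.8090 | −.0563 | .0339 | .0835 | −.0966 |
| (0,0) | 1 | 1 | .9043 | −.9043 | −1 | .2553 | .0397 | −.0244 | −.0756 |
| (0,1) | 4 | 3 | .7464 | −.4374 | −.3090 | −.0136 | .0208 | .2423 | −.0572 |
| (1,1) | 2 | 4 | .6623 | .6467 | .3090 | −.0740 | −.0178 | .1425 | −.0340 |
| (0,2) | 4 | 6.236 | .4909 | .3182 | .8090 | −.0325 | −.0297 | .0314 | −.1319 |
| (1,−1) | 2 | 6.618 | .4690 | −.9690 | −.5 | −.0343 | .0227 | −.0322 | −.0635 |
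| (1,2) | 4 | 8.236 | .3329 | .7851 | .5 | .0219 | −.0360 | −.0124 | −.1488 |
| (1,−2) | 4 | 9.854 | .2135 | −.2135 | 0 | .0133 | .0046 | .1541 | .0534 |
| (2,2) | 2 | 13.090 | −.0420 | .5420 | −.5 | .0281 | .0219 | −.0127 | .0018 |
| (2,−2) | 2 | 14.090 | −.1159 | −.0751 | −.8090 | .0114 | .0250 | −.0167 | −.0089 |

We now include the interactions. In every member of $\mathcal C$, both $t_{1u}$ levels are full and the only $t_{1g}$ level is empty. The orbitals $\mathbf m$ are therefore exactly occupied and the orbitals $\mathbf n$ exactly empty, whatever the self-consistent field. We may thus replace, for both spins,

$$
\mathbf m\ \longrightarrow\ \mathbf m\cos\theta+i\,\mathbf n\sin\theta .\tag{7}
$$

**Theorem 1.** *Let $P$ be a lowest member of $\mathcal C$ for C₆₀⁶⁻. Under eq. (7), the total energy changes by*

$$
E(\theta)-E(0)=6(\Delta-\Gamma)\sin^2\theta+6B\sin^4\theta,\tag{8}
$$

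*where $B=\frac1{40}\sum_jW_j(z_j^2-y_j^2)$ and*

$$
|\Gamma-VG(b)|\le\varepsilon(V)\equiv\frac{0.022\,V^2}{2.236\,t-0.266\,V}.\tag{9}
$$

*The function $G$ is decreasing, with $G(\frac12)=0.2281$ and $G(1)=0.1868$. Consequently $P$ is not a local minimum, and no member of $\mathcal C$ is the HF ground state, if*

$$
U\ge2V\ \text{ and }\ V\ge1.14t,\qquad\text{or}\qquad U\ge V\ \text{ and }\ V\ge1.45t.\tag{10}
$$

*Proof.* The replacement changes $P_j$ by

$$
\tfrac1{20}\left(-y_j\sin^2\theta+iz_j\sin\theta\cos\theta\right).\tag{11}
$$

This vanishes at $j=0$, so the charges remain uniform. The hopping energy rises by $6\Delta\sin^2\theta$. Inserting eq. (11) in eq. (3) and multiplying by 60 gives eq. (8), with

$$
\Gamma=\sum_jW_j\left(\frac{z_j^2}{40}-P_jy_j\right).\tag{12}
$$

If $P$ is replaced by $Q$, this becomes $VG(b)$, where $G(b)=\sum_{j\neq0}\kappa_j(b^2+\rho_j^2)^{-1/2}$. Table II gives the two stated values.

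Order the sites $j\ne0$ by distance. The partial sums of $\kappa_j$ over complete shells lie between 0.099 and 0.73, except the last, which is zero. Summation by parts therefore writes $G$ as a positive combination of the differences

$$
(b^2+\rho^2)^{-1/2}-(b^2+\rho'^2)^{-1/2},\qquad 0<\rho<\rho'.\tag{13}
$$

Differentiation shows that each of them decreases with $b$. Hence $G$ decreases.

It remains to control $\delta=P-Q$. We use a standard gap inequality. Suppose that, in each species, $Q$ projects on the lowest levels of an invariant Hermitian matrix $M$, with a gap of at least $\gamma$. Then

$$
2\langle M,\delta\rangle\ge\gamma\|\delta\|^2.\tag{14}
$$

To see this, note that $\delta$ vanishes in full and empty species. In any other species, choose $\mu$ at the middle of the gap. There ${\rm Tr}\,\delta=0$ and $\delta^2=(1-Q)\delta(1-Q)-Q\delta Q$. Thus ${\rm Tr}\,M\delta={\rm Tr}\,|M-\mu|\delta^2\ge\frac\gamma2{\rm Tr}\,\delta^2$.

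Let $w$ be the value of $W$ at $\rho^2=7$, and let $q=0.25647$ be the mean of $Q_j$ over the three neighbors. Off the diagonal we have $F(Q)=M-R$, where

$$
M=-\tau A-wQ,\qquad \tau=t+(W_{\rm nn}-w)q,\qquad R_j=(W_j-w)(Q_j-qA_j),\tag{15}
$$

and we set $R_0=0$. The smallest gap of $A$ between filled and empty levels of one species is $\lambda=\sqrt5$, in $H_u$. So eq. (14) holds with $\gamma=\tau\lambda+w$. Equation (3) now gives

$$
0\ge e(P)-e(Q)\ge(\gamma-W_{\rm nn})\|\delta\|^2-2\|R\|\,\|\delta\|.
$$

Provided that $\gamma>W_{\rm nn}$, it follows that

$$
\|\delta\|\le\frac{2\|R\|}{\gamma-W_{\rm nn}},\qquad
\gamma-W_{\rm nn}=\lambda t-(W_{\rm nn}-w)(1-\lambda q).\tag{16}
$$

The orbitals $\mathbf m$ are full and $\mathbf n$ empty in both $P$ and $Q$, so $\sum_j\delta_jy_j=0$. We may therefore subtract from $W_j$ its value $w'$ at $\rho^2=17$. The Schwarz inequality yields

$$
|\Gamma-VG|=\Big|\sum_j(W_j-w')y_j\delta_j\Big|\le\Big[\sum_j(W_j-w')^2y_j^2\Big]^{1/2}\|\delta\|.\tag{17}
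$$

By eq. (13), all the differences of $W$ in eqs. (16) and (17) are largest in magnitude at $b=0$. Table II then gives, for every $b$,

$$
W_{\rm nn}-w\le(1-7^{-1/2})V<0.6221\,V,
$$

$$
\|R\|^2\le V^2\sum_{j\ne0}(\rho_j^{-1}-7^{-1/2})^2(Q_j-qA_j)^2<0.00105\,V^2,
$$

$$
\sum_j(W_j-w')^2y_j^2\le V^2\sum_{j\ne0}(\rho_j^{-1}-17^{-1/2})^2y_j^2<0.113\,V^2.
$$

In particular, $\gamma-W_{\rm nn}>2.236t-0.266V>0$. These estimates prove eq. (9).

Finally, $VG-\Delta-\varepsilon(V)$ is concave in $V$ at fixed $G$. With $G=0.228$, it is positive at $V=1.14t$ and at $V=5t$. With $G=0.186$, it is positive at $V=1.45t$ and at $V=5t$. Hence $\Gamma>\Delta$ throughout the ranges (10). ∎

Both published fits lie on the line $U=2V$. On this line, a stable closed shell requires $V<1.14t$, which is 57% of the neutral value. For $V\le t$, eq. (9) instead gives $\Delta-\Gamma>0.004t$. The curvature along eq. (7) thus changes sign between $V=t$ and $V=1.14t$, just above the fit of ref. 4.

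At the neutral parameters, $\Gamma-\Delta>0.16t$ and $B=0.519t$. The minimum of eq. (8) then lies more than $0.07t$ below the closed shell, with more than 0.9 electrons in the $t_{1g}$ level.

Equation (11) identifies the unstable mode as a singlet of symmetry $A_u$. We have $|z_j|=1.80$ on the pentagon bonds and $z_j=0$ on the other bonds. Equal currents therefore circulate around the twelve pentagons, while the charge and spin densities are unchanged.

The source of the energy gain is visible in the density matrix of the added electrons. At $\theta=0$, parity makes it as large at the antipode as at the origin. At $\theta=\pi/4$, its modulus is $(1+f_p)/40$ by eq. (6). The exchange hole has then moved to the near hemisphere, where the repulsion is stronger. This resembles quantum Hall ferromagnetism of the two triplets of zero modes in the monopole description of fullerenes.$^{13)}$

We next check that the instability is caused by doping. Let $\mathcal D$ be the set of all projectors, complex ones included, which commute with $I$ and have as many occupied levels of each species of $I$ as $Q$. For the anion, this set contains the states (7).

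**Theorem 2.** *For sixty electrons in eq. (1), with $U=4t$ and $V=2t$, the energy has a unique minimum in $\mathcal D$. This minimum belongs to $\mathcal C$ and carries no current.*

*Proof.* The neutral Hückel projector is obtained from Table II by subtracting $f_m/20$ from $Q$. We apply eqs. (14)–(16) to it, now with the species of $I$. The smallest gap is $\lambda=1.9208$, in $H$, and the other gaps are at least 2.895. The constants are

$$
q=0.25878,\quad W_{\rm nn}=1.7889t,\quad w=0.7428t,\quad \tau=1.2707t,\quad \gamma>3.18t,\quad \|R\|<0.07t.
$$

Any minimum $P$ in $\mathcal D$ therefore has $\|\delta\|<0.101$. Up to a constant, $F(P)=M-X$, where $X_j=R_j+W_j\delta_j$ and $\|X\|<0.251t$.

In a species of dimension $d$, the block of $X$ has squared Hilbert-Schmidt norm at most $60\|X\|^2/d$. By the Hoffman-Wielandt inequality,$^{14)}$ this also bounds the sum of the squared shifts of the ordered eigenvalues. A gap can thus shrink by at most $\sqrt{120/d}\,\|X\|$. The gap of $F(P)$ exceeds $3.18t-1.23t=1.95t$ in $H$, and $4.42t-1.59t$ in $T_1$, $T_2$ and $G$.

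Since $P$ is a minimum, eq. (3) implies $\langle F(P),P'-P\rangle\ge0$ for all $P'\in\mathcal D$. So $P$ fills the lowest levels of $F(P)$ in each species. Applying eq. (14) to $F(P)$ gives

$$
e(P')-e(P)\ge(1.95t-W_{\rm nn})\|P'-P\|^2>0\qquad(P'\ne P).
$$

The minimum is unique, and hence invariant under complex conjugation and inversion. Its occupation numbers for $I_h$ are those of $Q$, because otherwise $\|\delta\|^2\ge3/60$. ∎

The same estimates constrain the absorption spectrum of the anion.

**Theorem 3.** *For $U=2V$, the lowest singlet $T_{1u}$ excitation of C₆₀⁶⁻ in the self-consistent single CI satisfies*

$$
E_1\le\Delta+0.217\,V+\varepsilon(V).\tag{18}
$$

*Proof.* Take the normalized electron-hole amplitude $\psi(i,j)=(\mathbf n_i\times\mathbf m_j)_z/(20\sqrt2)$, which has symmetry $T_{1u}$. Its CI expectation value$^{3)}$ is

$$
\Delta+\sum_jW_jP_jy_j+2J-K,
$$

where $J=\sum_{ij}W_{ij}\psi(i,i)\psi(j,j)$, $K=\sum_{ij}W_{ij}\psi(i,j)^2$ and $W_{ii}=U$. Use $\mathbf n_i\times\mathbf m_i=-\mathbf p_i$, average over the three polarizations, and apply eq. (6). This gives

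$$
2J=\frac1{20}\sum_jW_jf_p=0.3161V,\qquad
K=\frac1{80}\sum_jW_j(1-f_p^2+f_m^2+f_n^2)=0.3710V.
$$

Table II gives $\sum_jW_jQ_jy_j=0.2719V$. By eq. (17), replacing $Q$ with $P$ changes this by at most $\varepsilon(V)$. The variational principle completes the proof. ∎

Theorems 1 and 3 imply $E_1<0.51t$ whenever the closed shell is stable on the line $U=2V$. Placing this line at the observed 1.2 eV therefore requires $t>2.35$ eV. With the parameters of ref. 4, the line lies below 0.96 eV in the absence of disorder.

Reference 4 suggested that the crystal environment causes the reduction. To lowest multipole order, a polarizable environment subtracts a constant from all $W_{ij}$. This leaves $P$ and eq. (8) unchanged, because $\sum_j|P_j|^2$ is fixed, $\sum_jP_jy_j=1$, and $\sum_jz_j^2=\sum_jy_j^2=40$. Such screening cannot restore stability. The reduction must affect the variation of $W$ across the cage.

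These are results about HF-based theory, in which the fitted parameters are defined. They do not establish currents in the exact ground state, or identify the microscopic origin of the reduction. Theorem 1 is a necessary condition, and other modes may lower the bound further. Theorem 2 does not cover spin polarization or deformations which break $I$, and it omits the small bond alternation of ref. 3. The bound also depends on the level splitting. Shifting the empty $t_{1g}$ level changes only $\Delta$ in eq. (8), so a model with a larger splitting would admit a larger $V$.

## 4. Summary

We have shown that the neutral Coulomb parameters are incompatible with a stable closed shell of C₆₀⁶⁻ in the model used for the optical spectra of A₆C₆₀. The closed shell gives way to an $A_u$ current mode, which is absent in the neutral molecule at the same parameters. Within $V\le5t$, stability requires $V<1.14t$ for $U\ge2V$ and $V<1.45t$ for any $U\ge V$. The reduction to about one half, previously inferred from a fit, is thus a necessary condition of the theory at the fitted ratio $U=2V$. At that ratio, the lowest allowed transition must also lie below $0.51t$.
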